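# Galois groups of arithmetically profinite extensions in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pro-$p$ groups which are Galois groups of totally ramified arithmetically profinite (APF) extensions of local fields of characteristic zero with perfect residue field. They are exactly the finitely generated ones; in particular, non-abelian free pro-$p$ groups occur. For odd $p$ all of them occur over every such field whose residue field is algebraically closed and different from $\overline{\mathbb F}_p$. The extensions are generic members of families with many cyclic fibres, and they are APF by the solution of the restricted Burnside problem. We also show that the Galois groups of strictly APF extensions are exactly the $p$-adic analytic ones.

## Introduction

Let $K$ be a local field, by which we mean a complete discretely valued field with perfect residue field of characteristic $p$. Let $L|K$ be a totally ramified Galois extension whose group $\Gamma$ is a pro-$p$ group. The extension is called *arithmetically profinite* (APF) if all upper ramification groups $\Gamma^v$ are open. For infinite extensions of this kind Fontaine and Wintenberger construct the field of norms, a local field of characteristic $p$ on which $\Gamma$ acts faithfully [15]. One would like to know which groups arise in this way.

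In characteristic $p$ the answer is known. Refining a construction of Camina [3], Fesenko showed that every countably based pro-$p$ group is the group of an APF extension of $\mathbb F_p((t))$ ([5], Section 5). He builds the extension in steps of degree $p$, and makes each new ramification break large by adding an Artin–Schreier class with a pole of high order.

This is impossible in characteristic zero, where a cyclic extension of degree $p$ has break at most $pe/(p-1)$, with $e$ the absolute ramification index. Here the main source of APF extensions is the theorem of Sen [11], which applies when $\Gamma$ is $p$-adic analytic. Fesenko realized certain non-analytic just infinite groups ([5], Section 7), and Sauzet [10] constructed further examples. Fesenko asked whether a free pro-$p$ group of finite rank occurs over a finite extension of $\mathbb Q_p$ ([5], Section 5). As far as we know, no non-abelian free pro-$p$ group had been realized over any local field of characteristic zero. We prove the following.

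**Theorem A.** *Let $K$ be a local field of characteristic zero with absolute ramification index $e$. Suppose that its residue field is algebraically closed and transcendental over $\mathbb F_p$, and of infinite transcendence degree if $p=2$. Then every finitely generated pro-$p$ group $\Gamma$ is the Galois group of an APF extension of $K$. The extension can be chosen so that $\Gamma/\Gamma^v$ has exponent at most $p^{v/e+c}$ for all $v\ge0$, where $c$ depends only on $K$.*

The bound on the exponent extends one of the two inclusions in Sen's theorem to these extensions. In the other direction we show:

**Theorem B.** *Let $K$ be a local field of characteristic zero, and let $L|K$ be a totally ramified Galois extension with pro-$p$ group $\Gamma$. If $L|K$ is APF then $\Gamma$ is finitely generated. The extension is strictly APF if and only if $\Gamma$ is $p$-adic analytic.*

The "if" in the last sentence is due to Sen. Together the two theorems solve the inverse Galois problem for totally ramified APF and strictly APF $p$-extensions in characteristic zero, when the base field is allowed to vary. They do not decide Fesenko's question in its original form, where the residue field is finite, and Theorem A does not cover the residue field $\overline{\mathbb F}_p$. Over finite residue fields, and for odd $p$, we obtain openness of the groups $\Gamma^v$ up to any prescribed $v$ (Proposition 7.1).

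We describe the proof of Theorem A. A cyclic extension of large degree has a large discriminant, and discriminants cannot increase under specialization (Section 2). Suppose that a $\Gamma$-extension, pushed to any finite quotient $H$ of $\Gamma$, specializes to an extension with group $\langle h\rangle$ for every $h\in H$. Then a quotient of $\Gamma$ with bounded ramification has bounded exponent, and so it is finite by Zelmanov's theorem [16], [17].

It remains to construct an irreducible family of $\Gamma$-extensions with all these fibres. In Section 3 we use the field of norms of the cyclotomic tower to define families of extensions of a local field of characteristic zero. Section 4 shows that embedding problems for such families are solvable, and Section 5 contains the construction. Theorem A follows in Section 6. Theorem B is proved independently in Section 1.

# I. Ramification

**Notations.** We write $G_K$ for the absolute Galois group of a field $K$. For ramification groups and the Herbrand functions $\varphi$, $\psi$ we follow [12], Chapter IV. Homomorphisms of profinite groups are continuous, and generation is meant topologically. The Frattini subgroup of a pro-$p$ group $\Gamma$ is $\Phi(\Gamma)$. In characteristic $p$ we put $\wp(x)=x^p-x$.

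We fix $k_0=\overline{\mathbb F}_p$. A *domain* is an integral domain which is a $k_0$-algebra, and homomorphisms of domains are $k_0$-linear. A *point* of a domain $A$ is a homomorphism $A\to k_0$. We put $A((u))=A[[u]][u^{-1}]$.

## 1. Necessary conditions

Let $K$ be a local field of characteristic zero with absolute ramification index $e$, and let $L|K$ be a totally ramified Galois extension with pro-$p$ group $\Gamma$. If $L|K$ is APF, put $\psi(v)=\int_0^v(\Gamma:\Gamma^w)\,dw$. The extension is *strictly APF* if moreover

$$\liminf_{v\to\infty}\ \psi(v)/(\Gamma:\Gamma^v)>0$$

([15], 1.4.1; see [2] for another characterization). Fix a real number $b>pe/(p-1)$.

**Lemma 1.1.** *Let $v\ge 0$, and let $U\subset\Gamma$ be an open normal subgroup containing $\Gamma^v$. Then $\Gamma^{v+b}\subset\Phi(U)$.*

*Proof.* Let $K'$ be the fixed field of $U$, and let $N=[K':K]$. The function $\psi_{K'|K}$ has slope $N$ on $[v,\infty)$. Hence

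$$w:=\psi_{K'|K}(v+b)\ge bN>peN/(p-1).$$

The absolute ramification index of $K'$ is $eN$, so a ramified cyclic extension of degree $p$ of $K'$ has break at most $peN/(p-1)$ ([6], III.2.3). Therefore $U^w\subset\Phi(U)$. Finally, $U^w=\Gamma^{v+b}\cap U=\Gamma^{v+b}$. □

**Proposition 1.2.** *Suppose that $L|K$ is APF. Then $\Gamma$ is finitely generated. If $\Gamma$ is not $p$-adic analytic, then $(\Gamma:\Gamma^{mb})\ge p^{2^m-1}$ for all integers $m\ge0$.*

*Proof.* By Lemma 1.1 the group $\Phi(\Gamma)$ contains the open subgroup $\Gamma^b$, so $\Gamma$ is finitely generated. The iterated Frattini subgroups $\Phi^m(\Gamma)$ are then open, and induction gives $\Gamma^{mb}\subset\Phi^m(\Gamma)$.

Let $(D_n)_{n\ge1}$ be the modular dimension series of $\Gamma$. Since $\Phi(D_n)\subset D_{2n}$, we have $\Phi^m(\Gamma)\subset D_{2^m}$. By a theorem of Lazard, $\Gamma$ is analytic as soon as $D_n=D_{n+1}$ for some $n$ ([4], Theorem 11.4). Otherwise $(\Gamma:D_{2^m})\ge p^{2^m-1}$. □

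*Proof of Theorem B.* The first assertion is contained in Proposition 1.2. If $\Gamma$ is analytic of dimension $r$, then by [11] the index $(\Gamma:\Gamma^v)$ lies between two positive multiples of $p^{rv/e}$. So $L|K$ is strictly APF.

Conversely, let $L|K$ be strictly APF. There is a constant $C$ with $(\Gamma:\Gamma^v)\le C\psi(v)$ for large $v$. The left hand side equals $\psi'(v)$ outside a discrete set. Hence $\psi(v)$, and with it $(\Gamma:\Gamma^v)$, grows at most exponentially. By Proposition 1.2 the group $\Gamma$ is analytic. □

## 2. Discriminants in characteristic $p$

Let $\kappa$ be an algebraically closed field of characteristic $p$, let $X=\kappa((u))$, and let $H$ be a finite $p$-group. An $H$-torsor $T=\operatorname{Spec}B$ over $X$ corresponds to a conjugacy class of homomorphisms $\rho:G_X\to H$. Let $d(T)$ be the valuation of the discriminant of the integral closure of $\kappa[[u]]$ in $B$, divided by $|H|$. Written in the upper numbering, Hilbert's formula for the different ([12], IV, Proposition 4) becomes

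$$d(T)=\int_{-1}^{\infty}\bigl(1-|\rho(G_X^w)|^{-1}\bigr)\,dw .$$

The number $d(T)$ does not change when $\kappa$ is replaced by a larger algebraically closed field, because Eisenstein polynomials remain Eisenstein.

**Lemma 2.1.** (i) *If $\rho(G_X^v)=1$ for some $v\ge0$, then $d(T)\le v+1$.*

(ii) *If $\rho(G_X)$ is cyclic of order $p^j>1$, then $d(T)>p^{j-1}/2$.*

*Proof.* Part (i) is immediate from the formula. In (ii), the upper breaks $v_1<\dots<v_j$ satisfy $v_1\ge1$ and $v_{i+1}\ge pv_i$ by Artin–Schreier–Witt theory (see [14]). The integrand is at least $1/2$ on $(-1,v_j]$, and $v_j\ge p^{j-1}$. □

The next statement is a form of the semicontinuity theorem of Deligne and Laumon [9]. We give a direct proof.

**Lemma 2.2 (specialization).** *Let $A$ be a domain contained in an algebraically closed field $k$, and let $\xi$ be a point of $A$. Let $T$ be an $H$-torsor over $A((u))$, and let $T_k$ and $T_\xi$ be the induced torsors over $k((u))$ and $k_0((u))$. Then $d(T_\xi)\le d(T_k)$.*

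*Proof.* Choose a valuation ring $V$ of $k$ dominating the localization of $A$ at $\ker\xi$. Its residue field $\kappa$ is algebraically closed, and the map $A\to\kappa$ is $\xi$ followed by the inclusion $k_0\subset\kappa$.

Let $\operatorname{Spec}B$ be the base change of $T$ to $V((u))$. Since $H$ is a $p$-group, $B$ is a tower of Artin–Schreier extensions, and so it is free over $V((u))$. Call a $k[[u]]$-lattice in $B_k=B\otimes k((u))$ *good* if it has a basis which is also a $V((u))$-basis of $B$.

We claim that every lattice is good. Every lattice is contained in a good one, so it suffices to treat a sublattice of colength one in a good lattice, with basis $(e_i)$ as above. Modulo $u$ the sublattice is defined by one equation $\sum a_ix_i=0$ with $a_i\in k$. After scaling and renumbering we may assume that all $a_i$ lie in $V$ and that $a_1=1$. Then $ue_1$ and the elements $e_i-a_ie_1$ $(i>1)$ form a basis of the required kind.

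Choose such a basis for the integral closure of $k[[u]]$ in $B_k$. Its structure constants lie in $V((u))\cap k[[u]]=V[[u]]$. Its discriminant $\Delta$ is a unit of $V((u))$, because $B$ is étale. Hence the lowest nonzero coefficient of $\Delta$ is a unit of $V$.

The image of the basis in $B\otimes\kappa((u))$ therefore spans an order whose discriminant has the same $u$-adic valuation as $\Delta$. This order is contained in the maximal order, which proves the lemma. □

# II. Families of Galois extensions

In this part we let extensions of $W(\kappa)[1/p]$ vary algebraically. The families are $p$-covers of formal punctured discs, as studied by Harbater [7], together with a semilinear automorphism.

**Notations.** For an algebraically closed field $\kappa\supset k_0$ put $K_\kappa=W(\kappa)[1/p]$. For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its field of fractions. We call $A$ *absolutely integrally closed* if $A=A^+$.

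## 3. The field of norms. Families

Let $K_{\kappa,\infty}|K_\kappa$ be the cyclotomic $\mathbb Z_p$-extension. Its Galois group and its ramification filtration do not depend on $\kappa$. Fix a generator $\gamma$ of the group, and from now on let $\psi$ be the Herbrand function of this extension. The upper breaks are $1,2,3,\dots$ for odd $p$, and $2,3,4,\dots$ for $p=2$. In both cases $\psi(1)=1$ and

$$\psi(n)+1\le p^n\qquad(n=1,2,\dots).\tag{3.1}$$

Choose a norm-compatible sequence $u$ of prime elements in the tower over $K_{k_0}$. We use the following facts from [15], Sections 2 and 3.

* The field of norms of $K_{\kappa,\infty}|K_\kappa$ is $X_\kappa=\kappa((u))$. The element $\gamma$ acts on it by substituting a series $\gamma(u)\in u+u^2k_0[[u]]$ which does not depend on $\kappa$. The valuation of $\gamma(u)/u-1$ is the first break of the tower.
* The group $G_{K_\kappa}$ is the group of those automorphisms of a separable closure of $X_\kappa$ which induce an element of $\gamma^{\mathbb Z_p}$ on $X_\kappa$.
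* Under this identification,
$$G_{X_\kappa}^{\psi(v)}=G_{X_\kappa}\cap G_{K_\kappa}^v\qquad(v\ge0).\tag{3.2}$$

For any domain $A$ we let $\gamma$ act on $A((u))$ by the same substitution.

**Definition 3.1.** A *$\gamma$-cover* over $A$ is a finite étale $A((u))$-algebra $B$ together with a ring automorphism $\gamma_B$ extending $\gamma$. The $\gamma$-covers form a Galois category, whose fundamental group we denote by $\Pi_A$. For a pro-$p$ group $H$, an *$H$-family over $A$* is a homomorphism $\rho:\Pi_A\to H$.

We write $\rho\sim\rho'$ for conjugate families. For finite $H$, a conjugacy class of families is the same as an isomorphism class of $H$-torsors over $A((u))$ equipped with an automorphism which extends $\gamma$ and commutes with $H$. A homomorphism $f:A\to A'$ gives, by base change, a family $\rho_f$ over $A'$. It is well defined up to conjugation, and we write $\rho_{A'}$ when $f$ is an inclusion.

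**Lemma 3.2.** *Let $\kappa\supset k_0$ be algebraically closed, and let $H$ be a pro-$p$ group. The $H$-families over $\kappa$ are the homomorphisms $G_{K_\kappa}\to H$. The underlying torsor corresponds to the restriction to $G_{X_\kappa}$.*

*Proof.* We may assume that $H$ is finite. Choose a lift $\sigma$ of $\gamma$ in a Sylow pro-$p$ subgroup of $G_{K_\kappa}$. Then $G_{K_\kappa}=G_{X_\kappa}\rtimes\sigma^{\mathbb Z_p}$. By the second fact above, $\gamma$-covers over $\kappa$ correspond to finite sets with an action of $G_{X_\kappa}\rtimes\sigma^{\mathbb Z}$ which is continuous on $G_{X_\kappa}$. Since $H$ is a $p$-group, a homomorphism $\rho$ from the latter group to $H$ extends uniquely to $G_{K_\kappa}$, by $\rho(x\sigma^a)=\rho(x)\rho(\sigma)^a$. □

## 4. Embedding problems in families

The following lemma expresses the vanishing of an $H^2$ in the manner of Herr [8].

**Lemma 4.1.** *Let $A$ be a domain and $c\in A((u))$. There is a domain $A'\supset A$, finite over $A$, such that*
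$$c\in(\gamma-1)A'((u))+\wp\bigl(A'((u))\bigr).$$

*Proof.* Let $F$ be the field of fractions of $A^+$. It is algebraically closed, so $H^2(G_{K_F},\mathbb F_p)=0$ ([13], II.3.3). Since $\mathbb Z_p$ has cohomological dimension one, the Hochschild–Serre spectral sequence gives
$$H^1\bigl(\gamma^{\mathbb Z_p},H^1(G_{X_F},\mathbb F_p)\bigr)=0.$$
In other words, $\gamma-1$ is surjective on $X_F/\wp(X_F)$. Hence

$$c=(\gamma-1)x+\wp(x')\qquad\text{with }x,x'\in F((u)).\tag{$*$}$$

Let $E$ be the twisted polynomial ring over $k_0$ in the Frobenius. It acts on $F$ and on $A^+$, and each of its left ideals is principal. Every nonzero element of $E$ acts surjectively on $A^+$, since it acts as a nonconstant polynomial with coefficients in $k_0$. By Baer's criterion $A^+$ is an injective $E$-module. So there is an $E$-linear retraction $\lambda:F\to A^+$.

Applied to coefficients, $\lambda$ defines a map $F((u))\to A^+((u))$. This map commutes with $\wp$. It also commutes with $\gamma$, because $\gamma(u)$ has coefficients in $k_0$. We may therefore assume in $(*)$ that $x,x'\in A^+((u))$.

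Let $x_0,x_0'$ be the parts of degree $\le0$ of $x,x'$, and let $A'$ be generated over $A$ by their coefficients. Then $c-(\gamma-1)x_0-\wp(x_0')$ lies in $A'((u))\cap uA^+[[u]]=uA'[[u]]$. Every element $z$ of this ideal equals $\wp\bigl(-\sum_{i\ge0}z^{p^i}\bigr)$. □

**Proposition 4.2 (lifting).** *Let $\widetilde H\to H$ be a surjection of finite $p$-groups whose kernel $Z$ has order $p$. Let $\rho$ be an $H$-family over a domain $A$. There is a domain $A'\supset A$, finite over $A$, such that $\rho_{A'}$ lifts to an $\widetilde H$-family. In particular, $\rho$ itself lifts if $A$ is absolutely integrally closed.*

*Proof.* The subgroup $Z$ is central, and we identify it with $\mathbb F_p$. Let $T$ be the torsor underlying $\rho$. Let $\mathcal L$ be the set of isomorphism classes of $\widetilde H$-torsors $\widetilde T$ over $A((u))$ equipped with an isomorphism $\widetilde T/Z\simeq T$.

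On an affine scheme of characteristic $p$ we have $H^2(-,\mathbb F_p)=0$. Hence $\mathcal L$ is nonempty, and it is a principal homogeneous space under $A((u))/\wp(A((u)))$. The given isomorphism $\gamma^*T\simeq T$ makes $\gamma$ act on $\mathcal L$, compatibly with its action on this group. A fixed point gives a lift of $\rho$.

Choose $\widetilde T\in\mathcal L$, and let $c\in A((u))$ represent $\gamma\widetilde T-\widetilde T$. Translating $\widetilde T$ by the class of $x$ replaces $c$ by $c+(\gamma-1)x$. By Lemma 4.1 there is a fixed point after a finite extension of $A$. □

**Lemma 4.3.** *Let $p$ be odd. There is an $\mathbb F_p$-family $\eta$ over the polynomial ring $k_0[w]$ such that every $\mathbb F_p$-family over $k_0$ is the fibre of $\eta$ at some point.*

*Proof.* The first break of the cyclotomic tower is $1$. Hence
$$\gamma(u)^{-1}-u^{-1}=a+\varepsilon\qquad\text{with } a\in k_0^\times,\ \varepsilon\in uk_0[[u]].$$
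Put $c=(w^p-w)/a\in k_0[w]$. Define $\eta$ by the equation $z^p-z=c/u$ and the automorphism
$$z\longmapsto z+w-\sum_{i\ge0}(c\varepsilon)^{p^i}.$$
This automorphism extends $\gamma$, since $\wp$ maps the right hand side to $c/u+ca+c\varepsilon=c/\gamma(u)$.

Let $\theta$ be a character $G_{K_{k_0}}\to\mathbb F_p$. If $\theta$ is nontrivial, its break is an integer not exceeding $p/(p-1)<2$. By (3.2), $\theta$ is trivial on $G^v_{X_{k_0}}$ for all $v>1$. So its underlying torsor has an equation $z^p-z=c_0/u$ with $c_0\in k_0$.

Two extensions of $\gamma$ to this torsor which commute with $\mathbb F_p$ differ by an element of $\mathbb F_p$. The $p$ solutions $w$ of $w^p-w=ac_0$ give $p$ different extensions, and hence all of them. □

## 5. Families with prescribed cyclic fibres

Let $\Gamma$ be a finitely generated pro-$p$ group. Write $\Gamma=\varprojlim\Gamma_n$, where $\Gamma_0=1$ and each $\Gamma_{n+1}\to\Gamma_n$ is surjective with kernel $Z_n$ of order $p$. If $\Gamma$ is finite the sequence stops. We identify each central subgroup $Z_n$ with $\mathbb F_p$. For a $\mathbb Z_p$-family $\chi$ and $g\in\Gamma_n$, let $g^\chi$ be the $\Gamma_n$-family $x\mapsto g^{\chi(x)}$.

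**Proposition 5.1.** *There are countable domains $A_0\subset A_1\subset\cdots$ and $\Gamma_n$-families $\rho_n$ over $A_n$ with the following properties.*

(a) *The family $\rho_{n+1}$ lifts $(\rho_n)_{A_{n+1}}$.*

(b) *For every $g\in\Gamma_n$ there is a point $\xi_g$ of $A_n$ such that $(\rho_n)_{\xi_g}$ maps $G_{X_{k_0}}$ onto a conjugate of $\langle g\rangle$.*

*If $p$ is odd, all $A_n$ can be taken to be finite over a polynomial ring $k_0[y]$.*

*Proof for odd $p$.* The fibre of $\eta$ at a point $w\notin\mathbb F_p$ is nontrivial on $G_{X_{k_0}}$. By Proposition 4.2 it lifts to a $\mathbb Z_p$-family $\chi$ over $k_0$, and $\chi(G_{X_{k_0}})=\mathbb Z_p$. We construct by induction $A_n$, $\rho_n$ and pairwise distinct points $\xi_g$ $(g\in\Gamma_n)$ such that
$$(\rho_n)_{\xi_g}\sim g^\chi .$$
This implies (b). We start with $A_0=k_0[y]$ and any point.

Suppose that the data are given for $n$. By Proposition 4.2, $\rho_n$ has a lift $\tilde\rho$ over a domain $A'$ finite over $A_n$. Choose $y_0\in k_0$ different from all $\xi_g(y)$, and a prime $\ell$ larger than $p$ and than the degree of $A'$ over $k_0[y]$. Then
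$$A_{n+1}=A'[s]/(s^\ell-y+y_0)$$
is a domain, and each $\xi_g$ has at least $\ell$ extensions to it. So we can choose pairwise distinct points $\xi_h$ of $A_{n+1}$ $(h\in\Gamma_{n+1})$ such that $\xi_h$ extends $\xi_g$ whenever $h$ maps to $g$.

After a conjugation, $\tilde\rho_{\xi_h}$ agrees with $h^\chi$ modulo $Z_n$. Thus there is a $Z_n$-family $\theta_h$ over $k_0$ with $\tilde\rho_{\xi_h}\theta_h\sim h^\chi$. By Lemma 4.3, $\theta_h$ is the fibre of $\eta$ at some $w_h\in k_0$.

By the Chinese remainder theorem there is an element $r\in A_{n+1}$ with $\xi_h(r)=w_h$ for all $h$. Let $\eta_r$ be the base change of $\eta$ along $w\mapsto r$. Then $\rho_{n+1}=\tilde\rho_{A_{n+1}}\,\eta_r$ has the required fibres. □

For $p=2$ we do not have Lemma 4.3. The following argument avoids it by interpolating curves through the trivial family instead of points, at the cost of new variables in each step.

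*Proof for arbitrary $p$.* Let $D=k_0[y]^+$, and choose points $\delta_0,\delta_1$ of $D$ with $\delta_i(y)=i$. We have
$$y\bigl(\gamma(u)^{-1}-u^{-1}\bigr)\in D[[u]]\subset\wp\bigl(D((u))\bigr).$$
Hence the torsor $z^p-z=y/u$ underlies an $\mathbb F_p$-family over $D$. Lift it to a $\mathbb Z_p$-family by Proposition 4.2, and subtract the constant family defined by the fibre at $\delta_0$. The result is a $\mathbb Z_p$-family $\chi$ over $D$ with
$$\chi_{\delta_0}=0,\qquad\chi_{\delta_1}(G_{X_{k_0}})=\mathbb Z_p .$$

We construct by induction a countable absolutely integrally closed domain $A_n$, a family $\rho_n$, a point $o_n$ of $A_n$, and homomorphisms $f_g:A_n\to D$ $(g\in\Gamma_n)$ such that
$$\delta_0\circ f_g=o_n,\qquad(\rho_n)_{f_g}\sim g^\chi .$$
Then (b) holds with $\xi_g=\delta_1\circ f_g$. We start with $A_0=k_0$.

Suppose that the data are given for $n$. Lift $\rho_n$ to a $\Gamma_{n+1}$-family $\tilde\rho$ over $A_n$. The fibre $(\rho_n)_{o_n}$ is trivial, so $\tilde\rho_{o_n}$ has values in $Z_n$. After multiplying $\tilde\rho$ by a constant $Z_n$-family we may assume that $\tilde\rho_{o_n}$ is trivial.

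Let $h\in\Gamma_{n+1}$ have image $g\in\Gamma_n$. There is a $Z_n$-family $\theta_h$ over $D$ with $\tilde\rho_{f_g}\theta_h\sim h^\chi$. Its fibre at $\delta_0$ is trivial, because those of $\tilde\rho_{f_g}$ and $h^\chi$ are. Consider
$$C=A_n\otimes_{k_0}\bigotimes_{h\in\Gamma_{n+1}}D .$$
This is a normal domain, being a tensor product of normal domains over an algebraically closed field. Over $C$ put $\rho'=\tilde\rho\prod_h\theta_h$, where $\theta_h$ is pulled back from the factor with index $h$.

Let $f'_h:C\to D$ be $f_g$ on $A_n$, the identity on the factor with index $h$, and $\delta_0$ on the remaining factors. Then
$$\rho'_{f_h'}\sim\tilde\rho_{f_g}\theta_h\sim h^\chi,$$
and the point $o'=\delta_0\circ f'_h$ of $C$ does not depend on $h$.

Put $A_{n+1}=C^+$ and $\rho_{n+1}=\rho'_{A_{n+1}}$. Extend $o'$ to a point $o_{n+1}$ of $C^+$. Since $D$ is absolutely integrally closed, $f'_h$ extends to a homomorphism $f_h:C^+\to D$. Since $C$ is normal, the $C$-automorphisms of $C^+$ permute the points above $o'$ transitively ([1], V, §2, no. 3). After composing $f_h$ with such an automorphism we have $\delta_0\circ f_h=o_{n+1}$. This completes the induction. □

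# III. Realization of finitely generated groups

We keep the notations of Part II. We use Zelmanov's solution of the restricted Burnside problem in the following form: *a finitely generated pro-$p$ group of finite exponent is finite* ([16] for odd $p$, [17] for $p=2$).

## 6. Large residue fields

Let $k$ be an algebraically closed field which is transcendental over $\mathbb F_p$, and of infinite transcendence degree if $p=2$. We first treat the absolutely unramified field $K_k$.

**Theorem 6.1.** *Let $\Gamma$ be a finitely generated pro-$p$ group. There is a surjection $\rho:G_{K_k}\to\Gamma$ such that, for every integer $m\ge1$, the group $\Gamma/\rho(G_{K_k}^m)$ is finite of exponent dividing $p^{m+1}$.*

*Proof.* Take the families $\rho_n$ of Proposition 5.1. By the hypothesis on $k$ we can embed $\bigcup_nA_n$ into $k$ over $k_0$. By Lemma 3.2 the families $(\rho_n)_k$ are homomorphisms $G_{K_k}\to\Gamma_n$. By property (a) they are compatible after successive conjugations, so they define a homomorphism $\rho:G_{K_k}\to\Gamma$.

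For a finite quotient $Q$ of $\Gamma$, let $T_Q$ be the $Q$-torsor over $X_k$ defined by $\rho$. We claim:

$$\text{if $Q$ has an element of order $p^j>1$, then }\ d(T_Q)>p^{j-1}/2.\tag{$+$}$$

Indeed, $Q$ is a quotient of some $\Gamma_n$. Let $g\in\Gamma_n$ map to the given element, and let $T$ be the $Q$-torsor over $A_n((u))$ induced by $\rho_n$. Then $T_k=T_Q$. By property (b), the homomorphism corresponding to $T_{\xi_g}$ has cyclic image of order $p^j$. So $(+)$ follows from Lemmas 2.2 and 2.1 (ii).

By $(+)$ the torsor $T_Q$ is nontrivial for every quotient $Q$ of order $p$. Hence $\rho(G_{X_k})$ lies in no maximal subgroup of $\Gamma$, and so $\rho(G_{X_k})=\Gamma$. It follows that
$$N_m=\rho\bigl(G_{X_k}^{\psi(m)}\bigr)$$
is a closed normal subgroup of $\Gamma$.

Let $Q$ be a finite quotient of $\Gamma/N_m$ with an element of order $p^j>1$. By $(+)$, Lemma 2.1 (i) and (3.1),
$$p^{j-1}/2<d(T_Q)\le\psi(m)+1\le p^m,$$
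so that $j\le m+1$. Therefore $\Gamma/N_m$ has exponent dividing $p^{m+1}$, and it is finite by Zelmanov's theorem. Finally $N_m\subset\rho(G_{K_k}^m)$ by (3.2). □

*Proof of Theorem A.* Let $k$ be the residue field of $K$, so that $K$ is an extension of degree $e$ of $K_k$. Choose $r$ with $p^r>e$, and apply Theorem 6.1 to the direct product of $r$ copies of $\Gamma$.

The image of $G_K$ in this product has index at most $e$. If none of its $r$ projections were surjective, the index would be at least $p^r$. We thus obtain a homomorphism $\rho:G_{K_k}\to\Gamma$ which satisfies the conclusion of Theorem 6.1 and is surjective on $G_K$.

For large $v$, depending only on $K$, we have $G_K^v=G_{K_k}^{\varphi(v)}$, where $\varphi=\varphi_{K|K_k}$, and the difference $\varphi(v)-v/e$ is constant. For these $v$ the group $\Gamma/\rho(G_K^v)$ is finite of exponent at most $p^{\varphi(v)+2}$. The remaining $v$ are covered by enlarging the constant $c$. The fixed field of the kernel of $\rho|_{G_K}$ is the required extension. □

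Applying the field of norms functor to this extension gives a characteristic zero counterpart of Camina's embedding theorem.

**Corollary 6.2.** *Let $k$ be as above. Every infinite finitely generated pro-$p$ group is isomorphic to a closed subgroup of the Nottingham group of $k$ which arises, by the field of norms construction, from a Galois extension of $W(k)[1/p]$.* □

## 7. Finite residue fields

Specializing the families of Section 5 gives extensions of $p$-adic fields with a prescribed range of open ramification groups.

**Proposition 7.1.** *Let $p$ be odd, let $\Gamma$ be a finitely generated pro-$p$ group, and let $m\ge1$ be an integer. There are a finite unramified extension $K$ of $\mathbb Q_p$ and a totally ramified Galois extension of $K$ with group $\Gamma$ such that $\Gamma^m$ is open.*

*Proof.* We use the notations of the proof of Theorem 6.1. The group $N_m$ is open, so we can choose $n$ such that the kernel of $\Gamma\to\Gamma_n$ lies in $\Phi(N_m)$. Let $\operatorname{Spec}B$ be the torsor underlying $\rho_n$. Then $B\otimes k((u))$ is a field.

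This field has a prime element $\alpha$ whose coordinates in a basis of $B$ are Laurent polynomials. So $\alpha$ is defined over $A((u))$ for some finitely generated domain $A$ with $A_n\subset A\subset k$. Consider the norms to $A((u))$ of $\alpha$ and of $g\alpha-\alpha$ $(1\ne g\in\Gamma_n)$. Choose a point $\xi$ of $A$ at which none of their lowest nonzero coefficients vanishes.

At $\xi$ the characteristic polynomial of $\alpha$ remains Eisenstein, and the lower ramification numbers are unchanged. Hence $(\rho_n)_\xi:G_{K_{k_0}}\to\Gamma_n$ is surjective. By (3.2), the image of $G^m_{K_{k_0}}$ contains the image of $N_m$.

The corresponding extension of $K_{k_0}$ descends to a totally ramified $\Gamma_n$-extension of some finite unramified extension $K$ of $\mathbb Q_p$, with the same ramification filtration. The maximal pro-$p$ quotient of $G_K$ is free by a theorem of Shafarevich ([13], II.5.6). So $G_K\to\Gamma_n$ lifts to $\Gamma$. The lift is surjective on the inertia group, because $\Phi(N_m)\subset\Phi(\Gamma)$.

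For this lift we have $N_m\subset\Gamma^m\,\Phi(N_m)$. Thus $N_m=(N_m\cap\Gamma^m)\,\Phi(N_m)$, and therefore $N_m\subset\Gamma^m$. □

**Remark 7.2.** The field $K$ in Proposition 7.1 depends on $m$. Each $m$ excludes finitely many points of a curve over $k_0$, and our argument does not produce a point which survives for all $m$. This is why Theorem A needs a transcendental element in the residue field.
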